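\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\bg}{\mathbf g}
\newcommand{\tP}{\widetilde\Pi}
\newcommand{\ul}{u_{\ll\lambda}}
\newcommand{\ulo}{u^{\mathrm{lo}}}
\newcommand{\uhi}{u^{\mathrm{hi}}}
\newcommand{\lsc}{\lesssim_*}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Global solutions for 1D cubic quasilinear Schr\"odinger flows: a short proof}
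\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ifrim and Tataru proved three theorems on cubic quasilinear Schr\"odinger equations on the line with small, non-localized data in $H^s$, $s>1$: local well-posedness, a lifespan of order $\epsilon^{-8}$ for conservative equations, and global existence for defocusing ones. We give a shorter proof of all three, at the same regularity.

The main observation is that conservation of mass, used at every frequency scale, already gives the endpoint Strichartz estimate with a logarithmic loss. This replaces the wave packet parametrix. The same conservation law gives the transversal bilinear bounds, and one pairing lemma then controls the unbalanced source terms in the local, the global and the difference estimates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Small solutions of a cubic dispersive equation on the line decay too slowly for the nonlinearity to be a perturbation. Ifrim and Tataru conjectured that in the defocusing case small data nevertheless give global dispersive solutions, with no localization assumption \cite{IT1}, and that without the sign condition data of size $\epsilon$ give solutions up to time $\epsilon^{-8}$ \cite{IT2}. They proved this for semilinear models in those papers, and for quasilinear Schr\"odinger flows in \cite{IT3}. Later developments concern general dispersion relations \cite{IT4} and negative Sobolev spaces \cite{IMT}.

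To our knowledge the argument of \cite{IT3} has been the only proof of the quasilinear theorems. The purpose of this article is to give a shorter and more elementary one. We use several ideas from \cite{IT1,IT3}, which are identified below, but none of their results.

\subsection{Local solutions}
The two problems under consideration are
\begin{equation}\tag{DQNLS}\label{dqnls}
iu_t+g(u,u_x)u_{xx}=N(u,u_x),\qquad u(0)=u_0,
\end{equation}
and
\begin{equation}\tag{QNLS}\label{qnls}
iu_t+g(u)u_{xx}=N(u,u_x),\qquad u(0)=u_0,
\end{equation}
for $u:\R\times\R\to\mathbb C$. The functions $g$ and $N$ are smooth in the real sense, $g$ is real, and in \eqref{qnls} $N$ is a polynomial of degree at most two in $u_x,\bar u_x$. The equations are always assumed \emph{cubic}: $g-1$ and $N$ vanish at the origin to orders two and three. We put $k=0$ for \eqref{qnls} and $k=1$ for \eqref{dqnls}.

The general local theory begins with Kenig, Ponce and Vega \cite{KPV}, for smooth localized data. Marzuola, Metcalfe and Tataru \cite{MMT2,MMT3} treated data in $H^s$, $s>2+k$; see also \cite{SZ} for an approach through momentum estimates. As in \cite{IT3}, we take the existence of regular solutions from this theory. The smallness below makes the metric elliptic, hence nontrapping in one dimension.

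\begin{theorem}[\cite{MMT3}]\label{t:regular}
Let $m$ be large. If $u_0\in H^m$ is small in $H^{1+k}$, then for some $T=T(u_0)>0$ there is a solution in $C([0,T];H^m)$.
\end{theorem}

The first theorem of \cite{IT3} that we reprove is the following.

\begin{theorem}\label{t:local}
Let $s>1+k$. There is $\epsilon_0>0$ such that data $u_0\in H^\infty$ with $\|u_0\|_{H^s}\le\epsilon_0$ have unique regular solutions on $[0,1]$. The map $u_0\mapsto u$ extends uniquely to a continuous map from this ball of $H^s$ into $C([0,1];H^s)$. Its values solve the equation, and
\[
\|u\|_{L^\infty H^s}\lesssim\|u_0\|_{H^s},\qquad
\|u-u'\|_{L^\infty H^k}\lesssim\|u_0-u_0'\|_{H^k}.
\]
Given $\sigma>s$, one may choose $\epsilon_0$ so that also $\|u\|_{L^\infty H^\sigma}\lesssim\|u_0\|_{H^\sigma}$.
\end{theorem}

\subsection{Long-time and global solutions}
Suppose that the equation has \emph{phase rotation symmetry}, that is, it is invariant under $u\mapsto e^{i\vartheta}u$. Then it reads
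\begin{equation}\label{cubic}
iu_t+u_{xx}=C(u,\bar u,u)+\text{terms of order five and higher}.
\end{equation}
The symbol $c$ of $C$ is defined by
$C(e^{i\xi_1x},e^{-i\xi_2x},e^{i\xi_3x})=c(\xi_1,\xi_2,\xi_3)e^{i(\xi_1-\xi_2+\xi_3)x}$.
We use the same alternating convention for all multilinear forms.

\begin{definition}
The equation is \emph{conservative} if $c(\xi,\xi,\xi)$ is real for all $\xi$. It is \emph{defocusing} if moreover $c(\xi,\xi,\xi)\gtrsim\la\xi\ra^{2+2k}$.
\end{definition}

\begin{theorem}\label{t:long}
Let $s>1+k$, and let the equation be phase invariant and conservative. If $\|u_0\|_{H^s}\le\epsilon\ll1$, then the solution exists for $|t|\ll\epsilon^{-8}$, and there $\|u(t)\|_{H^s}\lesssim\epsilon$.
\end{theorem}

\begin{theorem}\label{t:global}
Let $s>1+k$, and let the equation be phase invariant and defocusing. If $\|u_0\|_{H^s}\le\epsilon\ll1$, then the solution is global and
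\[
\|u\|_{L^\infty(\R;H^s)}\lesssim\epsilon .
\]
\end{theorem}

We also recover the global $L^6_{t,x}$ and bilinear $L^2_{t,x}$ bounds of \cite{IT3}; see Theorem~\ref{t:global-fe}.

\begin{remark}
In \cite{IT3} the gradient of $c$ is also required to be real on the diagonal. We do not need this, as was already observed for a semilinear model in \cite{IMT}. On the other hand, \cite{IT3} establishes lossless Strichartz estimates up to time $\epsilon^{-4}$ in the course of the local theory. We do not reprove these. A logarithmic loss on unit time intervals is enough for the theorems above.
\end{remark}

\subsection{Outline of the paper}
The first three items below are the points where the proof departs from \cite{IT3}.

\medskip
\emph{Bilinear bounds from mass alone.}
Two conserved densities that move at different speeds have a small space-time overlap. In Section~\ref{s:notations} this gives the transversal $L^2_{t,x}$ bound without the momentum law, and without any relation between the two metrics. The functional is the classical interaction potential \cite{Bony}, and the identity is the div-curl lemma of \cite{WZ,TZ}. For physical space proofs of bilinear bounds for the free flow, see \cite{PV,Tao,Her}.

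\medskip
\emph{One form for the source terms.}
In Section~\ref{s:para} the paradifferential errors are all written in one trilinear form. They are estimated by sorting four frequencies on the line and pairing the first with the third, and the second with the fourth. Smooth nonlinear functions are handled by a pointwise version of Meyer's telescoping argument \cite{Meyer}. This replaces the case analyses of \cite{IT3} for the full and the linearized equations.

\medskip
\emph{Strichartz estimates from mass alone.}
In Section~\ref{s:str} we flatten the metric, as in \cite{BP,IT3}. We then apply the transversal bound to frequency intervals of every length $\mu\ge1$, in a Whitney decomposition \cite{TVV}. This bounds each dyadic piece of $|u|^2$ in $L^2_tL^\infty_x$. No parametrix, Hamilton flow or dispersive estimate is needed, and frequency localization is never transferred between coordinate systems. Source terms are added by the variation argument of \cite{KT}. Theorem~\ref{t:local} follows in Section~\ref{s:lwp}.

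\medskip
\emph{Density-flux relations and interaction Morawetz bounds.}
For the balanced cubic interactions, in Sections~\ref{s:df} and~\ref{s:global}, we follow the method of \cite{IT1,IT3}. We correct the mass and momentum by quartic terms and insert them in the interaction Morawetz identity of \cite{CKSTT,CGT,PV}. The bootstrap is organized by frequency envelopes \cite{TaoWM}.

\section{Notations and preliminaries}\label{s:notations}

The symmetry $u\mapsto\bar u(-t)$ preserves all our hypotheses, so we consider $t\ge0$. Functions are defined on $[0,T]\times\R$, and $\|\cdot\|_p$ is the norm of $L^p_{t,x}$. We write $\p=\p_x$, $f^h(x)=f(x-h)$, and $Df$ for either of $f$ and $\p f$.

\subsection{Translation-invariant forms}
As in \cite{IT3}, the letter $L$ denotes an expression
\[
L(f_1,\dots,f_n)=\int f_1^{h_1}\cdots f_n^{h_n}\,d\nu(h),
\]
or a bounded sum of these. Here $\nu$ is a time-independent measure of total variation $O(1)$, and any factor may be conjugated. The form may change at each occurrence, and in upper bounds $\nu\geq0$. Its $L^p$ norm is controlled by
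\[
\|f_1,\dots,f_n\|_p:=\sup_{h}\|f_1^{h_1}\cdots f_n^{h_n}\|_p .
\]
An entry $f^{[q]}$ in either notation stands for $q$ entries equal to $f$.

A \emph{coefficient of order $q$} is a function $F_q=F_q[u]=\Phi(L_1u,\dots,L_nu)$, where $\Phi$ is smooth and vanishes to order $q$ at the origin. Only finitely many $\Phi$ occur, and $u$ is always small in $L^\infty$. By Taylor's formula, up to finite sums,
\begin{equation}\label{rules}
F_{q+1}=F_q\,Lu,\qquad \p F_{q+1}=F_q\,Lu_x,\qquad
F_{q+1}[u]-F_{q+1}[u']=F_q[u,u']\,L(u-u').
\end{equation}

\subsection{A common form for the two equations}
By \eqref{rules}, equation \eqref{qnls} can be written, with a new $N$, as
\begin{equation}\label{eq}
iu_t+\p(gu_x)=N,\qquad g=1+F_2\ \text{real},\qquad N=L(F_1,Du,Du).
\end{equation}
If $w$ solves \eqref{dqnls}, put $u=(1+\p)w$. Both $w$ and $w_x=u-w$ have the form $Lu$, and
\[
iu_t+\p(gu_x)=(1+\p)N(w,w_x)+g_xw_x .
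\]
This is again of the form \eqref{eq}. So from now on we study \eqref{eq}, and we write $s>1$ for $s-k$.

Under phase rotation symmetry, $g$ is even and $N$ is odd. Hence
\begin{equation}\label{taylor}
g=1+g^{(2)}+F_4,\qquad N=N^{(3)}+L(F_3,Du,Du),
\end{equation}
with $g^{(2)}=L(u,u)$ and $N^{(3)}=L(u,Du,Du)$. The cubic term in \eqref{cubic} is $C=N^{(3)}-\p(g^{(2)}u_x)$. For $k=1$ the substitution multiplies the symbol by
\[
\frac{1+i(\xi_1-\xi_2+\xi_3)}{(1+i\xi_1)(1-i\xi_2)(1+i\xi_3)},
\]
which equals $\la\xi\ra^{-2}$ on the diagonal. Thus in both cases $|\p_\xi^\alpha c|\lesssim\lambda^{2-|\alpha|}$ when all $\la\xi_n\ra\approx\lambda$. The conservative condition is unchanged, and the defocusing condition becomes $c(\xi,\xi,\xi)\gtrsim\la\xi\ra^2$.

We fix $\eta=\frac12\min\{s-1,1\}$ and an integer $m\ge s+5$, large enough for Theorem~\ref{t:regular} and larger than the exponent $\sigma$ of Theorem~\ref{t:local}. \emph{Regular} solutions are those in $C([0,T];H^m)$.

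\subsection{Bilinear bounds from conservation of mass}
Let $M(z)=|z|^2$ and $P(z)=2\Im(\bar zz_x)$. If $\bg$ is real and $iz_t+\p(\bg z_x)=f$, then
\begin{equation}\label{mass}
\p_tM(z)+\p(\bg P(z))=2\Im(f\bar z).
\end{equation}

\begin{lemma}\label{l:divcurl}
Let $\p_tA_n+\p B_n=S_n$ for $n=1,2$, with $A_n\in C_tL^1_x$ and $B_n\in L^\infty_t(L^1_x\cap L^\infty_x)$. Then
\[
\Big|\iint A_1B_2-A_2B_1\,dxdt\Big|\le2\prod_{n=1,2}\big(\|A_n\|_{L^\infty L^1}+\|S_n\|_1\big).
\]
\end{lemma}

\begin{proof}
The time derivative of $\iint_{y<x}A_1(y)A_2(x)\,dydx$ is
\[
\int A_1B_2-A_2B_1\,dx+\iint_{y<x}S_1(y)A_2(x)+A_1(y)S_2(x)\,dydx .
\]
Integrate this in time.
\end{proof}

\begin{lemma}\label{l:speed}
There is an absolute constant $C_0\ge1$ with the following property. Let $z\in L^\infty_tL^2_x$ have Fourier support in $[\zeta-r,\zeta+r]$, and let
\[
J=\bg P(z)+ZM(z),\qquad |\bg-1|\le\min\{1,r/|\zeta|\},\qquad |Z|\le r .
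\]
Let $z',\zeta',r',J'$ be of the same kind. If $|\zeta-\zeta'|\ge C_0(r+r')$, then
\[
|\zeta-\zeta'|\,\|z,z'\|_2^2\le\sup_h\Big|\iint M(z)J'^h-J\,M(z')^h\,dxdt\Big| .
\]
\end{lemma}

\begin{proof}
We have $P(z)-2\zeta M(z)=2\Im(\bar z(\p-i\zeta)z)$, and $(\p-i\zeta)z=rLz$ with an absolute bound for $L$. Hence $|J-2\zeta M(z)|\le C_0r\,\nu*M(z)$ for a probability measure $\nu$, and similarly for $J'$. It follows that
\[
2|\zeta-\zeta'|\iint M(z)M(z')^h\le\Big|\iint M(z)J'^h-JM(z')^h\Big|+C_0(r+r')\|z,z'\|_2^2 .
\]
The last norm is finite by Bernstein's inequality. Take the supremum in $h$ and absorb it.
\end{proof}

\subsection{The Littlewood-Paley decomposition}
Fix an integer $K\geq8C_0$, and put $\delta=10^{-3}/K$ and $\theta=\delta/100$. Choose $\chi\ge0$ supported in $[-1,1]$, with $\chi^{1/3}$ smooth and $\sum_{j\in\Z}\chi(\cdot-j)=1$. Define
\[
\phi_j(\xi)=\chi(\delta^{-1}\arsinh\xi-j),\qquad \zeta_j=\sinh(\delta j),\qquad\lambda_j=\cosh(\delta j)=\la\zeta_j\ra .
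\]
Let $\Pi_j$ be the multiplier with symbol $\phi_j$. Put $u_j=\Pi_ju$ and $\tP_j=\sum_{|l-j|\le2}\Pi_l$. We call the support of $\phi_j$ \emph{block $j$}, and $\lambda_j$ its \emph{frequency}. It lies in $\{|\xi-\zeta_j|\le2\delta\lambda_j\}$, and sums over $j$ behave like dyadic sums. We have
\begin{equation}\label{gap}
|\zeta_j-\zeta_l|=(\lambda_j+\lambda_l)\tanh\tfrac{\delta|j-l|}2\ \ge\ 2C_0\delta(\lambda_j+\lambda_l)\qquad\text{if }|j-l|\ge K .
\end{equation}
Indices are \emph{clustered} if they differ pairwise by less than $K$. For $\mu\ge1$, a block meeting $\{|\xi|\le\mu\}$ and a block meeting $\{|\xi|\ge4\mu\}$ are never clustered.

Let $Q_\mu$ be a standard real multiplier whose symbol equals $1$ for $|\xi|\le\mu/2$ and $0$ for $|\xi|\ge\mu$, and let $\Delta_\mu=Q_\mu-Q_{\mu/2}$. Set
\[
f_{\ll\lambda}=Q_{\theta\lambda}f\ \text{ if }\theta\lambda\ge1,\qquad f_{\ll\lambda}=0\ \text{ otherwise}.
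\]
In both cases $f-f_{\ll\lambda}=\lambda^{-1}L(Df)$.

\begin{definition}
a) A function $z$ with Fourier support in block $j$ is a \emph{$j$-wave of size $d$} if $iz_t+\p(\bg z_x)=f$ for some real $\bg$ with $|\bg-1|\le\delta$, and
$\|z(0)\|_{L^2}^2+2\|f\bar z\|_1\le d^2$.

b) Consider a family of functions $z$, each having Fourier support in a block $j$ and an assigned size $d$. The family is \emph{transversal} if $\|z\|_{L^\infty L^2}\lesssim d$ and
\begin{equation}\label{transversal}
\|z,z'\|_2\lesssim(\lambda_j+\lambda_{j'})^{-\frac12}dd'\qquad\text{whenever }|j-j'|\ge K .
\end{equation}
\end{definition}

Combining \eqref{mass}, \eqref{gap} and Lemmas~\ref{l:divcurl} and~\ref{l:speed}, we obtain:

\begin{corollary}\label{c:waves}
Every family of waves is transversal.
\end{corollary}

\begin{lemma}[Pairing]\label{l:four}
Let $z_1,\dots,z_4$ belong to a transversal family, and suppose that no three of their indices are clustered. If $\Lambda_1,\Lambda_2$ are the two largest of their frequencies, then
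\[
\|z_1,z_2,z_3,z_4\|_1\lesssim(\Lambda_1\Lambda_2)^{-\frac12}d_1d_2d_3d_4 .
\]
\end{lemma}

\begin{proof}
Order the indices so that $j_1\le j_2\le j_3\le j_4$. Then $j_3-j_1\ge K$ and $j_4-j_2\ge K$, so \eqref{transversal} applies to $(z_1,z_3)$ and to $(z_2,z_4)$. The two largest values of $|j_n|$ occur at $\{1,2\}$, $\{3,4\}$ or $\{1,4\}$, hence in different pairs.
\end{proof}

\subsection{Nonlinear functions}
For $\Lambda\ge1$ put $\kappa_n(\Lambda)=\min\{1,(\lambda_n/\Lambda)^{m+3}\}$.

\begin{lemma}\label{l:moser}
If $F$ is a coefficient of order $q\ge1$, then pointwise
\[
|F-F_{\ll\Lambda}|\lesssim H,\qquad |F_{\ll\Lambda}|\lesssim L|u_{\ll\Lambda}|+H,\qquad
H=\sum_n\kappa_n(\Lambda)L\big(|u_n|,|u|^{[q-1]}\big).
\]
\end{lemma}

\begin{proof}
Write $F=\sum_\mu T_\mu$, where $T_\mu=F[Q_\mu u]-F[Q_{\mu/2}u]$, $\mu=1,2,4,\dots$, and $Q_{1/2}$ is read as $0$. By \eqref{rules}, $T_\mu$ is a finite sum of products. Each has one factor $L\Delta_\mu u$, then $q-1$ factors of the form $LQ_\mu u$ or $LQ_{\mu/2}u$, and finally a smooth function of such expressions. Each derivative costs a factor $\mu$, so
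\[
|\p^rT_\mu|\lesssim\mu^rL\big(|\Delta_\mu u|,|u|^{[q-1]}\big),\qquad r\geq0 .
\]
Now use $1-Q_{\theta\Lambda}=\Lambda^{-r}L\p^r$, with $r=0$ for $\mu\ge\theta\Lambda$ and $r=m+3$ otherwise. This gives the first bound. For the second, start from $|F_{\ll\Lambda}|\lesssim L(|u|^{[q]})$ and split one factor as $u_{\ll\Lambda}+(u-u_{\ll\Lambda})$.
\end{proof}

\section{A frequency envelope formulation of the results}\label{s:fe}

\subsection{Frequency envelopes}
A function $a\ge0$ on $[1,\infty)$ is an \emph{$\epsilon$-envelope} if $a(\lambda)\le\epsilon\lambda^{-s}$, $\lambda a(\lambda)$ is nonincreasing, and $\lambda^{m+2}a(\lambda)$ is nondecreasing. With $a_j=a(\lambda_j)$, these properties give
\begin{equation}\label{sums}
\sum_n\lambda_na_n\lesssim\epsilon,\qquad
\sum_{\lambda_n\gtrsim\lambda}\lambda_n^{\frac12}a_n\lesssim\lambda^{\frac12}a(\lambda),\qquad
\sum_n\kappa_n(\Lambda)a_n\lesssim a(\Lambda).
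\end{equation}
To the initial data we associate
\begin{equation}\label{data-env}
a(\lambda;u_0)=\sup_j\ \min\{\lambda_j/\lambda,(\lambda_j/\lambda)^{m+2}\}\,\|\Pi_ju_0\|_{L^2}.
\end{equation}
This is an $\epsilon$-envelope with $\epsilon\approx\|u_0\|_{H^s}$, and it is subadditive in $u_0$. By Schur's test,
\begin{equation}\label{schur}
\sum_j\lambda_j^{2\sigma}a(\lambda_j;u_0)^2\lesssim\|u_0\|_{H^\sigma}^2,\qquad1<\sigma\le m+1 .
\end{equation}

\subsection{The a priori bounds}
In the next two theorems $u$ is a regular solution of \eqref{eq} on $[0,T]$, $a$ is an $\epsilon$-envelope with $\epsilon\ll1$, and $\|u_j(0)\|_{L^2}\le a_j$ for all $j$.

\begin{theorem}\label{t:local-fe}
If $T\le1$, then
\begin{equation}\label{loc}
u_j\text{ is a $j$-wave of size }2a_j,\qquad \|u_j\|_{L^4L^\infty}\lesssim\lambda_j^\eta a_j .
\end{equation}
\end{theorem}

The equation that makes $u_j$ a wave is \eqref{para} below, with $\lambda=\lambda_j$.

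\begin{theorem}\label{t:global-fe}
Let the equation be phase invariant and conservative. If it is defocusing, or if $T\le\epsilon^{-6}$, then
\begin{align}
\|u_j\|_{L^\infty L^2}&\le(1+O(\epsilon^2))a_j,\label{g-ee}\\
\|u_j\|_6^6&\lesssim\lambda_j^{-1}a_j^4,\label{g-se}\\
\|u_j,u_l\|_2&\lesssim(\lambda_j+\lambda_l)^{-\frac12}a_ja_l,&&|j-l|\ge K,\label{g-tr}\\
\|\p(u_j\bar u_l^h)\|_2&\lesssim\lambda_j^{\frac12}\la\lambda_jh\ra^{\frac12}a_ja_l,&&|j-l|<K,\ h\in\R .\label{g-bal}
\end{align}
\end{theorem}

\subsection{The continuity argument}
The \emph{local bootstrap hypothesis} is \eqref{loc} with both constants replaced by a large constant $C_*$. The \emph{global bootstrap hypothesis} is \eqref{g-ee}--\eqref{g-bal} with all four constants replaced by $C_*$. Under either one, the $u_j$ form a transversal family with sizes $a_j$, and $\|u\|_\infty\lsc\epsilon$. Here and below $\lsc$ allows dependence on $C_*$, while $\lesssim$ does not. We choose $C_*$ first and then $\epsilon$.

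It suffices to improve $C_*$ to $C_*/2$ under these hypotheses. Indeed, we may replace $a$ by $a+\epsilon'\lambda^{-s}$ and let $\epsilon'\to0$ at the end. Then, since $u\in CH^m\cap C^1H^{m-2}$, the best constants in the above bounds are continuous functions of $T$. They are at most $1$ at $T=0$.

\section{A paradifferential expansion of the equation}\label{s:para}

\subsection{The equation for one block}
Following \cite{IT3}, we truncate the metric by
\[
g_\lambda=1+\big(g[\ul]-1\big)_{\ll\lambda}.
\]
By \eqref{rules},
\begin{gather}
|g_\lambda-1|\lesssim L(|\ul|,|\ul|),\qquad|\p g_\lambda|\lesssim L(|\ul|,|\p\ul|),\label{g-size}\\
\p g_\lambda=L(F_1,Du),\qquad\lambda(g-g_\lambda)=L(F_1,Du).\label{g-form}
\end{gather}
For the last identity, write $g-g_\lambda=(g[u]-g[\ul])+(G-G_{\ll\lambda})$ with $G=g[\ul]-1$, and use $f-f_{\ll\lambda}=\lambda^{-1}L(Df)$ in both terms.

Let $\lambda/2\le\lambda_j\le2\lambda$, and let $\bg'$ have Fourier support in $\{|\xi|\le\theta\lambda\}$. For any $\bg$ and $v$,
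\begin{equation}\label{comm}
\p(\bg'\p v_j)-\Pi_j\p(\bg v_x)=\tP_jL(\bg'_x,\tP_jv_x)+\tP_jL\big(\lambda(\bg-\bg'),v_x\big).
\end{equation}
Indeed, the left side is $\p[\bg',\Pi_j]\tP_jv_x-\p\Pi_j((\bg-\bg')v_x)$. Both terms have Fourier support where the symbol of $\tP_j$ equals $1$, and there $\p=\lambda\tP_jL$. Writing $\Pi_j$ as a convolution shows that $[\bg',\Pi_j]f=\lambda^{-1}L(\bg'_x,f)$.

From \eqref{eq}, \eqref{g-form} and \eqref{comm} we obtain, for $\lambda/2\le\lambda_j\le2\lambda$,
\begin{equation}\label{para}
i\p_tu_j+\p(g_\lambda\p u_j)=f_j,\qquad f_j=\tP_jf_j=\tP_jL(F_1,Du,Du).
\end{equation}

\subsection{Source term bounds}

\begin{lemma}\label{l:three}
Let the functions $u_n$, with sizes $a_n$, form a transversal family together with $z_1,z_2,z_3$. Let $j_1,j_2,j_3$ be the indices of the latter, and $\Lambda$ the largest of their frequencies. If $|j-j_3|\le2$ and $F$ has order $q\ge1$, then
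\begin{equation}\label{three}
\|\tP_jL(F,z_1,z_2),z_3\|_1\lesssim\mathbf 1\cdot\epsilon\Lambda^{-1}d_1d_2d_3+\sum_n\kappa_n(\Lambda)\,\|u_n,u^{[q-1]},z_1,z_2,z_3\|_1 .
\end{equation}
Here $\mathbf 1$ equals $1$ if two of the three frequencies are at least $\Lambda/4$, and $0$ otherwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:moser}, the contribution of $F-F_{\ll\Lambda}$ is bounded by the sum in \eqref{three}. The contribution of $F_{\ll\Lambda}$ vanishes unless $\theta\Lambda\ge1$ and, for some choice of signs,
\[
|\pm\zeta_{j_1}\pm\zeta_{j_2}-\zeta_{j_3}|\le\Lambda/100 .
\]
In that case two of the frequencies are at least $\Lambda/4$. Also $j_1,j_2,j_3$ are not clustered, for otherwise all three moduli would lie in $[0.9\Lambda,\Lambda]$.

By Lemma~\ref{l:moser} it remains to sum $\|u_n,z_1,z_2,z_3\|_1$ over the blocks $n$ that meet $\{|\xi|\le\theta\Lambda\}$. Such an $n$ is not clustered with either of the two large indices. So Lemma~\ref{l:four} applies and gives $\Lambda^{-1}a_nd_1d_2d_3$.
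\end{proof}

The balanced part of the cubic term will be expressed through
\[
U=\sum_{\lambda/8\le\lambda_n\le8\lambda}u_n .
\]

\begin{proposition}\label{p:source}
a) Assume the local bootstrap hypothesis. Let $z$ have index $j_3$, with $|j_3-j|\le2$, and size $d$. If $z$ and the $u_n$ form a transversal family, then
\[
\|f_j,z\|_1\lsc\epsilon^2a_jd .
\]

b) Assume phase invariance and the global bootstrap hypothesis. Then
\[
\|f_j-\Pi_jC(U,\bar U,U),u_j\|_1\lsc\epsilon^2a_j^2,\qquad\|f_j\|_2\lsc\epsilon^2 .
\]
\end{proposition}

\begin{proof}
\textbf{I. An $L^2$ bound.} Put $p=0$ in case a) and $p=1$ in case b). We claim that
\begin{equation}\label{L2}
\|u^{[p]},u_l,z\|_2\lsc\epsilon\lambda_l^{-1-\eta}d
\end{equation}
for every $l$ and every member $z$ of the family, $d$ being its size. In case a) this follows from the $L^4L^\infty$ bound for $u_l$ and the $L^\infty L^2$ bound for $z$, since $T\le1$.

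In case b) we have $z=u_n$, and we prove the stronger bound
\begin{equation}\label{tri}
\|u,u_l,u_n\|_2\lsc a_la_n .
\end{equation}
If $|l-n|\ge K$, use \eqref{g-tr} and $\|u\|_\infty\lesssim1$. Otherwise expand $u=\sum u_{j'}$. For $|j'-n|\ge K$, use \eqref{g-tr} for $(u_{j'},u_n)$ and Bernstein's inequality for $u_l$, which gives $a_{j'}a_la_n$. For $|j'-n|<K$, use \eqref{g-se} three times. This proves \eqref{tri}. Summing it, we get $\|f_j\|_2\lesssim\|u,Du,Du\|_2\lsc\epsilon^2$.

\medskip
\textbf{II. Terms $\tP_jL(F_{2p+1},Du,Du)$.} We test such a term against $z$, where $z=u_j$ in case b). Expand the two factors $Du$ into blocks $l,n$ with $\lambda_l\le\lambda_n$, and apply Lemma~\ref{l:three}. The first term in \eqref{three} is present only if $\lambda_n\approx\Lambda\gtrsim\lambda_j$. By \eqref{sums} it contributes
\[
\sum_{l}\sum_{\lambda_n\gtrsim\lambda_j}\epsilon\lambda_la_l\,a_nd\lesssim\epsilon^2a_jd .
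\]
For the second term we use \eqref{L2} twice, and then \eqref{sums} and $a(\Lambda)\lesssim a_j$. It contributes
\[
\sum_{l,n,j'}\lambda_l\lambda_n\kappa_{j'}(\Lambda)\,\|u^{[p]},u_l,u_{j'}\|_2\,\|u^{[p]},u_n,z\|_2
\lsc\epsilon^2d\sum_{l,n}(\lambda_l\lambda_n)^{-\eta}a(\Lambda)\lesssim\epsilon^2a_jd .
\]
This proves a).

\medskip
\textbf{III. The cubic term in b).} The source $f_j$ is linear in the pair $(g-1,N)$. By \eqref{taylor}, it is therefore the sum of a term covered by part II and a trilinear form
\[
f_j^{(3)}[u]=\Pi_jC(u,\bar u,u)+\p\big((g^{(2)}[\ul])_{\ll\lambda}\,\p u_j\big)=\tP_jL(u,Du,Du).
\]
Since $U_{\ll\lambda}=0$, we have $f_j^{(3)}[U]=\Pi_jC(U,\bar U,U)$. Hence it remains to sum over triples of input blocks whose frequencies $\mu_1\ge\mu_2\ge\mu_3$ are not all in $[\lambda/8,8\lambda]$.

In a nonzero term a signed sum of the three input variables lies in the support of $\tP_j$, so $\mu_1\gtrsim\lambda$. Suppose that three of the four indices, including $j$, were clustered around $\zeta$. Then the fourth block would be near $\pm\zeta$ or $\pm3\zeta$, and all four frequencies would agree up to a factor $4$. This has been excluded. So Lemma~\ref{l:four} and \eqref{sums} bound the sum by
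\[
\sum_{\mu_1\gtrsim\lambda}\ \sum_{\mu_2,\mu_3}\frac{\mu_1\mu_2}{(\mu_1\lambda)^{1/2}}\,a(\mu_1)a(\mu_2)a(\mu_3)a_j\lesssim\epsilon^2a_j^2 .\qedhere
\]
\end{proof}

\section{Density-flux relations for mass and momentum}\label{s:df}

This section is needed only for the long-time results. We assume that the equation is phase invariant and conservative, and that the global bootstrap hypothesis holds. Let $\lambda/2\le\lambda_j\le2\lambda$. We write $v=u_j=\Pi_jU$ and $a=a(\lambda)$, and
\[
M=M(v),\qquad P=P(v),\qquad E=4|v_x|^2-M_{xx}.
\]
These are bilinear forms in $(U,\bar U)$. Their symbols are $\phi_j(\xi)\phi_j(\xi')$ multiplied by $1$, $\xi+\xi'$ and $(\xi+\xi')^2$ respectively. A direct computation from \eqref{para} gives
\begin{equation}\label{MP}
\begin{aligned}
\p_tM+\p(g_\lambda P)&=2\Im(f_j\bar v),\\
\p_tP+\p(g_\lambda E)&=2\Re(f_j\bar v_x-\bar v\,\p f_j)-2|v_x|^2\p g_\lambda+\p(M_x\,\p g_\lambda).
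\end{aligned}
\end{equation}

A form in $(U,\bar U,U,\dots)$ has \emph{order} $\alpha$ if its symbol is $O(\lambda^\alpha)$ for $|\xi|\lesssim\lambda$ and each derivative gains $\lambda^{-1}$. After a harmless cutoff of the symbol, such a form equals $\lambda^\alpha L(U,\dots,U)$, with a kernel that decays rapidly on the scale $\lambda^{-1}$. We multiply $c$ by real cutoffs that equal $1$ on the Fourier support of $U$, so that it has order $2$.

The bootstrap hypothesis and \eqref{g-size} give
\begin{gather}
\|U\|_6^6\lesssim C_*\lambda^{-1}a^4,\qquad\|U\|_\infty\lsc\lambda^{\frac12}a\leq\epsilon\lambda^{-\frac12},\qquad
\|\p g_\lambda,v,v\|_1\lsc\epsilon^2\lambda^{-1}a^2,\label{U}\\
\|\p(U^h\bar U^{h'})\|_2\lsc\la\lambda(h-h')\ra^{\frac12}\lambda^{\frac12}a^2 .\label{null}
\end{gather}

\begin{proposition}\label{p:df}
There are quartic forms $B_M,R_M,B_P,R_P$ in $U$, of orders $0,1,1,2$, such that
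\[
\p_t(M+B_M)+\p(g_\lambda P+R_M)=S_M,\qquad\p_t(P+B_P)+\p(g_\lambda E+R_P)=S_P,
\]
where $\|S_M\|_1+\lambda^{-1}\|S_P\|_1\lsc\epsilon^2a^2$. Moreover, the symbol of
\[
J^6=MR_P+B_ME-PB_P-R_MP
\]
takes the value $\phi_j(\xi)^4c(\xi,\xi,\xi)$ at the point $(\xi,\dots,\xi)$.
\end{proposition}

\begin{proof}
\textbf{I. The quartic sources.} By \eqref{U} and Proposition~\ref{p:source}\,b), we may drop the terms containing $\p g_\lambda$ from \eqref{MP} and replace $f_j$ by $\Pi_jC(U,\bar U,U)$. Let $w$ be the symbol of $M$ or of $P$. The remaining source is the quartic form with symbol
\begin{equation}\label{q}
q=-i\big[w(\xi_1-\xi_2+\xi_3,\xi_4)\,c(\xi_1,\xi_2,\xi_3)-w(\xi_1,\xi_2-\xi_3+\xi_4)\,\overline{c(\xi_2,\xi_3,\xi_4)}\big].
\end{equation}
We symmetrize it under $\xi_1\leftrightarrow\xi_3$ and $\xi_2\leftrightarrow\xi_4$. It has order $2$ for the mass and $3$ for the momentum.

\medskip
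\textbf{II. Division.} Use the coordinates
\[
\xi=\tfrac14\textstyle\sum\xi_n,\qquad\tau=\xi_1-\xi_2+\xi_3-\xi_4,\qquad\alpha=\xi_1-\xi_3,\qquad\beta=\xi_2-\xi_4 .
\]
The symbol $q$ is even in $\alpha$ and in $\beta$. It vanishes at $\tau=\alpha=\beta=0$, because $c(\xi,\xi,\xi)$ is real. By Taylor's formula, it is a combination of $\tau,\alpha^2,\alpha\beta,\beta^2$ with smooth coefficients. On the other hand,
\begin{align*}
\Omega&:=\xi_1^2-\xi_2^2+\xi_3^2-\xi_4^2=2\xi\tau+\tfrac12(\alpha^2-\beta^2),\\
n_1&:=(\xi_1-\xi_2)(\xi_3-\xi_4)=\tfrac14\big(\tau^2-(\alpha-\beta)^2\big),\\
n_2&:=(\xi_1-\xi_4)(\xi_3-\xi_2)=\tfrac14\big(\tau^2-(\alpha+\beta)^2\big).
\end{align*}
Modulo $\tau$, these span the quadratic forms in $(\alpha,\beta)$. Hence
\begin{equation}\label{division}
q=i\Omega b-i\tau r+n_1e_1+n_2e_2,
\end{equation}
where $b,e_1,e_2$ have order two less than $q$, and $r$ has order one less. Let $B$ and $R$ be the forms with symbols $b$ and $r$.

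\medskip
\textbf{III. The errors.} The form $\p R$ has symbol $i\tau r$. The form $\p_tB$ has symbol $-i\Omega b$, up to terms in which one factor $U$ is replaced by $U_t-iU_{xx}$. Two kinds of error remain, which we estimate for the mass; for the momentum there is one more factor $\lambda$.

First, by \eqref{null} the forms with symbols $n_1e_1$ and $n_2e_2$ have $L^1$ norm $\lsc\lambda a^4\le\epsilon^2a^2$. Second, \eqref{para}, \eqref{g-size}, \eqref{g-tr} and Proposition~\ref{p:source}\,b) give
\[
\|U_t-iU_{xx}\|_2\lesssim\sum_{\lambda_n\approx\lambda}\big(\|f_n\|_2+\lambda^2\|g_{\lambda_n}-1,u_n\|_2\big)\lsc\epsilon^2+\epsilon^2\lambda^{\frac32}a\lesssim\epsilon^2\lambda^{\frac12}.
\]
Multiplying by $\|U\|_6^3\lsc\lambda^{-1/2}a^2$, we again obtain $\epsilon^2a^2$.

\medskip
\textbf{IV. The diagonal.} At $\tau=\alpha=\beta=0$, identity \eqref{division} gives $r-2\xi b=i\p_\tau q$. So the symbol of $J^6$ at $(\xi,\dots,\xi)$ is
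\[
\phi_j^2\big[(r_P-2\xi b_P)-2\xi(r_M-2\xi b_M)\big]=i\phi_j^2\,\p_\tau(q_P-2\xi q_M).
\]
For fixed $\xi$, the symbol $q_P-2\xi q_M$ is \eqref{q} with $w(\zeta,\zeta')=(\zeta+\zeta'-2\xi)\phi_j(\zeta)\phi_j(\zeta')$. On the line $\xi_1=\xi_3=\xi+\tau/4$, $\xi_2=\xi_4=\xi-\tau/4$, the two values of $w$ in \eqref{q} are $\pm\frac\tau2\phi_j(\xi)^2+O(\tau^2)$. Therefore $\p_\tau(q_P-2\xi q_M)=-i\phi_j(\xi)^2c(\xi,\xi,\xi)$, as required.
\end{proof}

\section{Bilinear bounds for linear flows}\label{s:lin}

In this section $u$ is a regular solution, or a pair of regular solutions regarded as a vector. We assume that, with $\epsilon\ll1$,
\begin{equation}\label{H}
T\le1,\qquad u_j\text{ is a $j$-wave of size }\epsilon\lambda_j^{-s},\qquad\|u_j\|_{L^4L^\infty}\le\epsilon\lambda_j^{-1-\eta}.
\end{equation}
The local bootstrap hypothesis implies \eqref{H} with $C_*\epsilon$ in place of $\epsilon$. So the constants obtained from \eqref{H} will not depend on $C_*$.

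\begin{proposition}\label{p:lin}
Assume \eqref{H}. Let $\bg=1+LF_2$ be real, and let $v\in C([0,T];H^2)$ solve
\begin{equation}\label{lin}
iv_t+\p(\bg v_x)=L(F_1,Du,Dv)+\p L(F_1,Du,v)+L(F_0,Du,Du,v).
\end{equation}
Then each $v_l$ is an $l$-wave of size $d_l$, where $\sum_ld_l^2\lesssim\|v(0)\|_{L^2}^2$.
\end{proposition}

\begin{proof}
Apply \eqref{comm} with $\lambda=\lambda_l$ and $\bg'=1+(\bg-1)_{\ll\lambda}$. Both $\bg'_x$ and $\lambda(\bg-\bg')$ have the form $L(F_1,Du)$. Hence $i\p_tv_l+\p(\bg'\p v_l)=f_l$, with
\[
f_l=\tP_lL(F_1,Du,Dv)+\lambda_l\tP_lL(F_1,Du,v)+\Pi_lL(F_0,Du,Du,v).
\]
Put $d_l^2=\|v_l(0)\|_{L^2}^2+2\|f_l\bar v_l\|_1$. The sum $\sum d_l^2$ is finite because $v\in CH^2$. By Corollary~\ref{c:waves}, the functions $u_j$ and $v_l$ form a transversal family. It suffices to show that
\begin{equation}\label{lin-goal}
\sum_l\|f_l\bar v_l\|_1\lesssim\epsilon^2\sum_ld_l^2 .
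\end{equation}

By almost orthogonality, the third term of $f_l$ contributes at most a constant times
\[
\|Du\|_{L^2L^\infty}^2\|v\|_{L^\infty L^2}^2\lesssim\epsilon^2\sum_l d_l^2 .
\]
In the first two terms, expand $Du$ and $v$ into blocks $j$ and $n$, and put $\Lambda=\max\{\lambda_j,\lambda_n,\lambda_l\}$. The derivatives cost at most $\lambda_j\Lambda$. Apply Lemma~\ref{l:three} with the envelope $\epsilon\lambda^{-s}$, and in its second term put both $u$ factors in $L^2L^\infty$. This gives the bound
\[
\epsilon^2\lambda_j^{-\eta}\big(\mathbf 1+\Lambda^{-\eta}\big)d_nd_l .
\]
If $\mathbf 1\ne0$, then either $\lambda_n\approx\lambda_l$ or $\lambda_j\approx\Lambda$. So the sum over $j$ is at most a constant times
\[
\epsilon^2\big(1_{\lambda_n\approx\lambda_l}+(\lambda_n+\lambda_l)^{-\eta}\big)d_nd_l .
\]
This kernel is bounded on $\ell^2$, which proves \eqref{lin-goal}.
\end{proof}

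\section{Strichartz estimates with a logarithmic loss}\label{s:str}

\subsection{The flat equation with a drift}

\begin{lemma}\label{l:flat}
Let $T\le1$ and $\lambda\ge2$, and let $W\in C([0,T];H^2)$ solve
\[
iW_t+iZW_y+W_{yy}=G .
\]
Suppose that $Z$ is real with $|Z|\le1$ and $|Z_y|\lesssim\omega^2$, where the weight $\omega>0$ satisfies $\omega(t,y)\lesssim\la h\ra\,\omega(t,y+h)$. Suppose also that
\begin{gather*}
\|W\|_{L^\infty L^2}+\lambda^{-1}\|W_y\|_{L^\infty L^2}\lesssim1,\\
\|\omega W\|_2\lesssim\lambda^{-\frac12},\qquad\|\omega W_y\|_2+\|G/\omega\|_2\lesssim\lambda^{\frac12}.
\end{gather*}
Then $\|W\|_{L^4L^\infty}^2\lesssim\log\lambda$.
\end{lemma}

\begin{proof}
We estimate $|W|^2$ in $L^2L^\infty$. Its frequencies below $16C_0$ and above $\lambda^3$ contribute $O(1)$, by Bernstein's inequality and the first hypothesis. So it suffices to prove that
\begin{equation}\label{whitney}
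\|\Delta_\mu|W|^2\|_2\lesssim\mu^{-\frac12},\qquad\mu\ge16C_0,
\end{equation}
since each of the remaining $O(\log\lambda)$ dyadic pieces is then $O(1)$ in $L^2L^\infty$.

Put $r=\mu/(16C_0)\ge1$. Fix $\varphi\in C_0^\infty(-1,1)$ with $\int\varphi=1$. For $\zeta\in\R$, let $W_\zeta$ be obtained from $W$ by the multiplier $\varphi((\xi-\zeta)/r)$. Then
\[
W=\frac1r\int W_\zeta\,d\zeta,\qquad W_\zeta(y)=\int e^{i\zeta h}k(h)W(y-h)\,dh,\qquad k(h)=r\check\varphi(rh).
\]
The function $W_\zeta$ solves the same equation as $W$, with source
\[
G_\zeta(y)=\int e^{i\zeta h}k(h)\big[G(y-h)+i(Z(y)-Z(y-h))W_y(y-h)\big]\,dh .
\]
Consequently
\[
\p_tM(W_\zeta)+\p_y\big(P(W_\zeta)+ZM(W_\zeta)\big)=Z_yM(W_\zeta)+2\Im(G_\zeta\overline{W_\zeta})=:S_\zeta .
\]
We have $|Z(y)-Z(y-h)|\lesssim\la h\ra^3\omega(y)^2$ and $\int\la h\ra^8|k(h)|^2dh\lesssim r$. Plancherel's theorem in the variables $(h,\zeta)$ therefore gives
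\[
\int\|W_\zeta(0)\|_{L^2}^2\,d\zeta\lesssim r,\qquad\int\|\omega W_\zeta\|_2^2\,d\zeta\lesssim r\lambda^{-1},\qquad\int\|G_\zeta/\omega\|_2^2\,d\zeta\lesssim r\lambda .
\]
Hence $d_\zeta^2:=\|W_\zeta(0)\|_{L^2}^2+\|S_\zeta\|_1$ satisfies $\int d_\zeta^2\,d\zeta\lesssim r$.

The product $W_\zeta\overline{W_{\zeta'}}$ contributes to $\Delta_\mu|W|^2$ only if $2C_0r\le|\zeta-\zeta'|\le2\mu$. For such a pair, Lemmas~\ref{l:divcurl} and~\ref{l:speed} give $\|W_\zeta\overline{W_{\zeta'}}\|_2\lesssim\mu^{-1/2}d_\zeta d_{\zeta'}$. Thus
\[
\|\Delta_\mu|W|^2\|_2\lesssim r^{-2}\mu^{-\frac12}\iint_{|\zeta-\zeta'|\le2\mu}d_\zeta d_{\zeta'}\,d\zeta d\zeta'\lesssim r^{-1}\mu^{\frac12}\approx\mu^{-\frac12}.\qedhere
\]
\end{proof}

\subsection{The homogeneous paradifferential flow}
Let $u$ be a regular solution satisfying \eqref{H}, and let $\theta\lambda\ge1$. The operators $\p g_\lambda\p$ are self-adjoint with domain $H^2$ and are $C^1$ in $t$. By Kato's theorem \cite{Kato}, the equation
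\[
iz_t+\p(g_\lambda z_x)=0
\]
is solved by unitary operators $S(t)$ with $S(0)=I$, and $H^2$ data give solutions in $CH^2$.

\begin{proposition}\label{p:hom}
Let $z=S(t)z(0)$, with $z(0)\in H^2$ and $\|z(0)\|_{L^2}\le1$. Then every $z_l$ is a wave of size $O(1)$, and
\[
\|z_l\|_{L^4L^\infty}^2\lesssim\log\lambda\qquad\text{for }\lambda/2\le\lambda_l\le2\lambda .
\]
\end{proposition}

The last bound extends to $L^2$ data by density.

\begin{proof}
The first assertion is Proposition~\ref{p:lin} with $\bg=g_\lambda$. For the second, put $w=z_l$, $Q=Q_{\theta\lambda}$, $\ulo=Q_{8\theta\lambda}u$ and $\uhi=u-\ulo$. By \eqref{comm} and \eqref{g-size},
\begin{equation}\label{w}
iw_t+\p(g_\lambda w_x)=f,\qquad|f|\lesssim\lambda\sum_{|n-l|\le2}L(|\ul|,|\p\ul|,|z_n|).
\end{equation}
Corollary~\ref{c:waves} and \eqref{H} give
\begin{equation}\label{lohi}
\|D\ulo,z_n\|_2+\|\ul,D\uhi\|_2\lesssim\lambda^{-\frac12},\qquad|n-l|\le2 .
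\end{equation}

\medskip
\textbf{I. The time derivative of the metric.} Let $\gamma=g_\lambda^{-1/2}$. By \eqref{eq}, $\p_t\ul=\p\rho-iQN$ with $\rho=iQ(gu_x)$. The chain rule gives
\[
\gamma_t=-\tfrac12g_\lambda^{-\frac32}\,Q\big(F_1[\ul]\,L(\p\rho-iQN)\big).
\]
Moving the derivative off $\rho$, we obtain $\gamma_t=\p A+B$, with $A$ and $B$ real and
\[
|A|\lesssim L(|\ul|,|\rho|),\qquad|B|\lesssim L(|\p\ul|,|\rho|)+L(|\ul|,|N|).
\]
In particular $\|B\|_{L^\infty L^1}\lesssim\epsilon^2$.

Considering Fourier supports, we have
\[
\rho=iQ(g\,\p\ulo)+\rho',\qquad\rho'=iQ\big((g-Qg)\p\uhi\big),
\]
and $\|\rho'\|_2\lesssim\lambda^{-1}\|g_x\|_{L^\infty L^2}\|\p\uhi\|_{L^2L^\infty}\lesssim\lambda^{-1}$. With \eqref{lohi} and $\|w\|_\infty\lesssim\lambda^{1/2}$, this yields
\begin{equation}\label{rho}
\|\rho,w\|_2\lesssim\lambda^{-\frac12}.
\end{equation}
Next, $|N|\lesssim L(|D\ulo|^2)+L(|u|,|D\uhi|^2)$. Splitting $u=\ul+(u-\ul)$, we find
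\begin{multline*}
\|\ul,u,D\uhi,D\uhi\|_1\lesssim\|\ul,D\uhi\|_2^2\\
+\|\ul\|_{L^\infty L^2}\|u-\ul\|_{L^\infty L^2}\|D\uhi\|_{L^2L^\infty}^2\lesssim\lambda^{-1}.
\end{multline*}
Since also $\|\p\ul,\rho'\|_1\lesssim\lambda^{-1}$ and $\ul=Q\ulo$, we conclude that
\begin{equation}\label{B}
|B|\lesssim\varrho+B',\qquad\varrho=\nu*(|\ulo|^2+|\p\ulo|^2),\qquad B'\ge0,\quad\|B'\|_1\lesssim\lambda^{-1},
\end{equation}
where $\nu$ is a positive measure of mass $O(1)$.

\medskip
\textbf{II. The weight.} Define
\[
\omega^2=\lambda^{-1}+\la x\ra^{-2}*(\varrho+B').
\]
Then $\omega(t,x)\lesssim\la h\ra\,\omega(t,x+h)$. By \eqref{lohi}, and since the $L^1L^\infty$ norm of $\la x\ra^{-2}*B'$ is $O(\lambda^{-1})$,
\begin{equation}\label{omega}
\|\omega w\|_2\lesssim\lambda^{-\frac12},\qquad\|\omega w_x\|_2\lesssim\lambda^{\frac12}.
\end{equation}
Sobolev's inequality gives $|\ulo|^2\lesssim\la x\ra^{-2}*(|\ulo|^2+|\p\ulo|^2)$. Only finitely many forms $L$ occur in our bounds for $f$, $\p g_\lambda$ and $A$. We take $\nu$ large enough that the corresponding averages of $|\ul|^2$ are all $\lesssim\omega^2$. For these forms, the Cauchy--Schwarz inequality gives
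\[
\|\omega^{-1}L(|\ul|,|h_1|,|h_2|)\|_2\lesssim\|h_1,h_2\|_2 .
\]
Hence, by \eqref{g-size}, \eqref{w}, \eqref{lohi} and \eqref{rho},
\begin{equation}\label{sources}
\big\|\omega^{-1}\big(|f|+|w_x\,\p g_\lambda|+|Aw_x|\big)\big\|_2\lesssim\lambda^{\frac12}.
\end{equation}

\medskip
\textbf{III. Flattening.} Since $\gamma_t=\p A+B$, there is a function $y(t,x)$ with
\[
y_x=\gamma,\qquad y_t=A+\int_{-\infty}^xB\,dx' .
\]
The map $x\mapsto y$ is uniformly bi-Lipschitz. Put $Z(t,x)=\int_0^1\int_{-\infty}^{x-h}B\,dx'dh$. Then $|Z|\lesssim\epsilon^2$, and by \eqref{B},
\[
|Z_x|\lesssim\omega^2,\qquad|y_t-Z|\lesssim|A|+\omega^2 .
\]
Write $w(t,x)=W(t,y(t,x))$. Equation \eqref{w} becomes
\[
iW_t+iZW_y+W_{yy}=f-\big[\p(g_\lambda^{1/2})+i(y_t-Z)\big]W_y .
\]
By \eqref{omega} and \eqref{sources}, all the hypotheses of Lemma~\ref{l:flat} hold. Its conclusion does not depend on the choice of spatial coordinate.
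\end{proof}

\subsection{The inhomogeneous flow}

\begin{proposition}\label{p:str}
Under the local bootstrap hypothesis,
\[
\|u_j\|_{L^4L^\infty}\lesssim(\log2\lambda_j)^{\frac12}a_j .
\]
\end{proposition}

\begin{proof}
Let $\lambda=\lambda_j$. By \eqref{mass} and Proposition~\ref{p:source}\,a) we have $\|u_j\|_{L^\infty L^2}\le2a_j$. If $\theta\lambda<1$, Bernstein's inequality finishes the proof. Otherwise put $\Psi(t)=S(t)^{-1}u_j(t)$, so that $\Psi'=-iS(t)^{-1}f_j$.

Take times $t_0<t_1<\cdots$ in $[0,T]$ and functions $\varphi_\nu\in H^2$ with $\sum\|\varphi_\nu\|_{L^2}^2\le1$. Let $z=S(t)\varphi_\nu$ on $[t_\nu,t_{\nu+1})$, and $z=0$ elsewhere. Apply Proposition~\ref{p:hom} and Corollary~\ref{c:waves} to each $S(t)\varphi_\nu$, and square-sum over the intervals. This shows that each $z_l$, with size $1$, forms a transversal family with the $u_n$. By Proposition~\ref{p:source}\,a),
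\[
\Big|\sum_\nu\la\Psi(t_{\nu+1})-\Psi(t_\nu),\varphi_\nu\ra\Big|\le\sum_{|l-j|\le2}\|f_j\bar z_l\|_1\lsc\epsilon^2a_j .
\]
For small $\epsilon$ it follows that $\sum_\nu\|\Psi(t_{\nu+1})-\Psi(t_\nu)\|_{L^2}^2\le a_j^2$ for every partition.

For $n\ge0$, stop $\Psi$ each time it has moved by $2^{-n}a_j$. This produces a step function $\Psi_n$ with $O(4^n)$ steps and $\|\Psi-\Psi_n\|_{L^\infty L^2}\le2^{-n}a_j$. With $\Psi_{-1}=0$, the difference $\Psi_n-\Psi_{n-1}$ has $O(4^n)$ steps, each of norm $O(2^{-n}a_j)$. Now
\[
u_j=\sum_{|l-j|\le1}\ \sum_{n\ge0}\Pi_lS(t)(\Psi_n-\Psi_{n-1}).
\]
By Proposition~\ref{p:hom}, the $n$-th term has $L^4L^\infty$ norm $\lesssim4^{n/4}2^{-n}a_j(\log\lambda)^{1/2}$. This is summable in $n$.
\end{proof}

\section{The local well-posedness result}\label{s:lwp}

We now prove Theorems~\ref{t:local-fe} and~\ref{t:local}.

\medskip
\textbf{STEP 1: A priori bounds.} Assume the local bootstrap hypothesis. Proposition~\ref{p:source}\,a) with $z=u_j$ shows that $u_j$ is a wave of size $2a_j$. Proposition~\ref{p:str} gives the $L^4L^\infty$ bound with a constant independent of $C_*$. This proves Theorem~\ref{t:local-fe}.

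\medskip
\textbf{STEP 2: Regular solutions.} Let $u_0\in H^{m+1}$ be small in $H^s$. Use the envelope \eqref{data-env}. By Theorem~\ref{t:local-fe} and \eqref{schur}, as long as $t\le1$ and the regular solution exists,
\begin{equation}\label{persist}
\|u(t)\|_{H^\sigma}\lesssim\|u_0\|_{H^\sigma},\qquad1<\sigma\le m+1 .
\end{equation}
Thus $u$ is bounded in $H^{m+1}$ and Lipschitz in $t$ with values in $L^2$. So it has a limit in $H^m$ at the end of its interval of existence, and Theorem~\ref{t:regular} continues it. Hence it exists on $[0,1]$.

\medskip
\textbf{STEP 3: Differences.} Let $u,u'$ be regular solutions with small data in $H^s$. By Step 1 the pair $(u,u')$ satisfies \eqref{H}. The difference $v=u-u'$ solves
\[
iv_t+\p(g[u]v_x)=N[u]-N[u']-\p\big((g[u]-g[u'])u'_x\big).
\]
By \eqref{rules}, this has the form \eqref{lin}. Proposition~\ref{p:lin} gives
\begin{equation}\label{lip}
\|u-u'\|_{L^\infty L^2}\lesssim\|u_0-u_0'\|_{L^2}.
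\end{equation}
In particular regular solutions are unique.

\medskip
\textbf{STEP 4: Rough solutions.} Let $u_0^{(n)}\in H^{m+1}$ converge to a small $u_0$ in $H^s$. By \eqref{lip} the solutions $u^{(n)}$ converge in $CL^2$. By Theorem~\ref{t:local-fe}, \eqref{schur} and the subadditivity of \eqref{data-env},
\begin{equation}\label{tails}
\sum_{\lambda_j>R}\lambda_j^{2s}\|u_j^{(n)}\|_{L^\infty L^2}^2\lesssim\sum_{\lambda_j>R}\lambda_j^{2s}a(\lambda_j;u_0)^2+\|u_0^{(n)}-u_0\|_{H^s}^2 .
\end{equation}
The right side is small when $R$ and $n$ are large, so the convergence takes place in $CH^s$. The limit does not depend on the sequence, and it solves \eqref{eq} because $s>1$. It inherits the bound $\|u_j\|_{L^\infty L^2}\le2a(\lambda_j;u_0)$, and with it \eqref{persist}, as well as \eqref{lip}. Hence \eqref{lip} and \eqref{tails} hold also for sequences of rough data, which gives continuous dependence. Theorem~\ref{t:local} is proved.

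\section{Interaction Morawetz bounds and the global/long-time results}\label{s:global}

We first prove Theorem~\ref{t:global-fe}, under the global bootstrap hypothesis and with the notation of Section~\ref{s:df}.

\subsection{The energy bounds}
By \eqref{U}, $\|B_M\|_{L^\infty L^1}+\lambda^{-1}\|B_P\|_{L^\infty L^1}\lsc\epsilon^2a^2$. Integrating the mass relation in Proposition~\ref{p:df} therefore gives \eqref{g-ee}. For small $\epsilon$ it follows that
\begin{equation}\label{dens}
\|M+B_M\|_{L^\infty L^1}+\|S_M\|_1\lesssim a^2,\qquad\|P+B_P\|_{L^\infty L^1}+\|S_P\|_1\lesssim\lambda a^2 .
\end{equation}

\subsection{The balanced case}
Let $|j-l|<K$, $\lambda=\lambda_j$, $v=u_j$ and $v'=u_l^h$. Primes will denote the quantities attached to $u_l$, with the same $\lambda$, translated by $h$. We write $g=g_\lambda$ and $g'=g_\lambda^h$. Apply Lemma~\ref{l:divcurl} to the mass of $v$ and the momentum of $v'$, and then with the roles exchanged. By \eqref{dens} we get $|\iint\mathcal J|\lesssim\lambda a^4$, where
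\begin{align*}
\mathcal J={}&(M+B_M)(g'E'+R_P')-(gP+R_M)(P'+B_P')\\
&+(M'+B_M')(gE+R_P)-(g'P'+R_M')(P+B_P).
\end{align*}

Expanding the square shows that $ME'+M'E-2PP'=4|\p(v\bar v')|^2-\p^2(MM')$. So the terms of $\mathcal J$ without corrections add up to
\[
4g|\p(v\bar v')|^2-g\,\p^2(MM')+(g'-g)(ME'-PP').
\]
Integrate by parts once in the second term, and write $g'-g=|h|L(\p g)$ in the third. By \eqref{U}, their integrals are
\[
\lesssim\lambda\la\lambda h\ra\,\|\p g,v,v\|_1\|v'\|_\infty^2\lsc\epsilon^2\la\lambda h\ra\lambda a^4 .
\]
Let $\mathcal J^6$ be the sum of the terms with exactly one correction, with $g$ and $g'$ replaced by $1$. It has the form $\lambda^2L(U^{[6]})$, so $\|\mathcal J^6\|_1\lesssim C_*\lambda a^4$. All other terms have this form with an additional factor $\lsc\epsilon^2$. Hence, for small $\epsilon$,
\begin{equation}\label{morawetz}
4\iint g\,|\p(v\bar v')|^2+\Re\iint\mathcal J^6\lesssim\la\lambda h\ra\lambda a^4 .
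\end{equation}
This gives \eqref{g-bal} with constant $O(C_*^{1/2})$.

\subsection{The $L^6$ bound}
Take $l=j$ and $h=0$, so that $\mathcal J^6=2J^6$.

\medskip
\textbf{I. The defocusing case.} The function $\beta(\xi)=\phi_j(\xi)^{2/3}c(\xi,\xi,\xi)^{1/6}$ is a smooth symbol of order $1/3$. Let $V$ be obtained from $U$ by this multiplier. By Proposition~\ref{p:df}, the symbol of $J^6-|V|^6$ has order $2$ and vanishes when all six variables coincide. So it equals
\[
\sum_{n=1}^5(\xi_n-\xi_{n+1})e_n,
\]
with $e_n$ of order $1$. Each difference $\xi_n-\xi_{n+1}$ differentiates a product of $U$ and $\bar U$. By \eqref{U} and \eqref{null},
\[
\|J^6-|V|^6\|_1\lsc\lambda\cdot\lambda^{\frac12}a^2\cdot\|U\|_6^3\|U\|_\infty\lsc\epsilon\lambda a^4 .
\]
Now \eqref{morawetz} gives $\|V\|_6^6\lesssim\lambda a^4$. Since $\phi_j=\beta\cdot\phi_j^{1/3}c^{-1/6}$ and $c\gtrsim\lambda^2$ on the diagonal, we have $u_j=\lambda^{-1/3}LV$. This proves \eqref{g-se} with a constant independent of $C_*$.

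\medskip
\textbf{II. The case $T\le\epsilon^{-6}$.} Here \eqref{morawetz} gives $\|M_x\|_2^2\lesssim C_*\lambda a^4$. We use the inequality $\|M\|_{L^3}^3\lesssim\|M\|_{L^1}^{5/3}\|M_x\|_{L^2}^{4/3}$ and H\"older's inequality in time:
\[
\|u_j\|_6^6\lesssim T^{\frac13}a^{\frac{10}3}(C_*\lambda a^4)^{\frac23}=C_*^{\frac23}(T\lambda^5a^6)^{\frac13}\lambda^{-1}a^4\le C_*^{\frac23}\lambda^{-1}a^4 .
\]

\subsection{The unbalanced case}
Let $|j-l|\ge K$ and $\lambda_l\le\lambda_j$. Use Proposition~\ref{p:df} for $u_j$ with $\lambda=\lambda_j$, and for $u_l$ with $\lambda=\lambda_l$. Call the two balanced parts $U$ and $U'$. Apply Lemma~\ref{l:divcurl} to the two corrected mass relations, with an arbitrary relative translation, and Lemma~\ref{l:speed} to the terms without corrections. With \eqref{gap} and \eqref{dens}, this gives
\[
\lambda_j\|u_j,u_l\|_2^2\lesssim a_j^2a_l^2+\lambda_j\big(\|U^{[4]},U'^{[2]}\|_1+\|U^{[2]},U'^{[4]}\|_1\big).
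\]
If $\lambda_j\le400\lambda_l$, the last term is $\lesssim C_*a_j^2a_l^2$ by \eqref{U}. Otherwise no block of $U$ is clustered with a block of $U'$, and the last term is at most
\[
\lambda_j\|U,U'\|_2^2\big(\|U\|_\infty^2+\|U'\|_\infty^2\big)\lsc\epsilon^2a_j^2a_l^2 .
\]
So \eqref{g-tr} holds with constant $O(C_*^{1/2})$.

All four constants have been improved from $C_*$ to $O(C_*^{2/3})$. Taking $C_*$ large closes the bootstrap and proves Theorem~\ref{t:global-fe}.

\subsection{Proof of Theorems~\ref{t:long} and~\ref{t:global}}
First let $u_0\in H^{m+1}$, and use the envelope \eqref{data-env}. In the defocusing case \eqref{g-ee} holds on any interval of existence. By \eqref{schur}, so does \eqref{persist}. The continuation argument of Section~\ref{s:lwp} then shows that the solution is global, with $\|u\|_{L^\infty H^s}\lesssim\epsilon$.

In the conservative case we apply Theorem~\ref{t:global-fe} on successive intervals of length comparable to $\epsilon^{-6}$. At each step the envelope is multiplied by $1+O(\epsilon^2)$. It therefore stays below $2a$ for a number of steps comparable to $\epsilon^{-2}$, and the same conclusion holds for $t\ll\epsilon^{-8}$.

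Finally, approximate a small $u_0\in H^s$ by regular data. The corresponding solutions are $O(\epsilon)$ in $H^s$ on the whole time interval. So Theorem~\ref{t:local} applies on successive unit intervals, and they converge in $CH^s$ on compact intervals. The limit is the solution with data $u_0$. It inherits the $H^s$ bound and the bounds of Theorem~\ref{t:global-fe}. \qed

\end{document}
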